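\documentclass[12pt,a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\E{\mathbb{E}}
\newcommand\scp[2]{\langle #1,#2\rangle}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\title{A short proof of the dimension free maximal inequality for products of Euclidean balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sommer showed that the centered Hardy--Littlewood maximal operator of a product of Euclidean balls is bounded on $L^p$, $p>1$, by a constant depending on $p$ alone. This contains Bourgain's theorem for the cube. We give a short proof. Its main step is a gradient inequality for the average over one ball, which has constant exactly one and therefore passes to products. The only theorems we quote are Stein's interpolation theorem and the maximal theorem for the heat semigroup.
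\end{abstract}
\tableofcontents

\section{Introduction}

Let $B\subset\R^n$ be a convex body, symmetric about the origin. Its averages and its centered maximal function are
\[
 A_tf(x):=\frac1{|B|}\int_B f(x+ty)\dd y,\qquad M_Bf:=\sup_{t>0}A_t|f|.
\]
For the Euclidean ball, Stein found that $\|M_B\|_{p\to p}$ stays bounded as $n\to\infty$ whenever $p>1$ (see \cite{stestr}). Bourgain \cite{bou1} obtained a bound uniform over all symmetric convex bodies for $p=2$, and he and Carbery \cite{bou3,car} extended it to $p>3/2$. M\"uller \cite{mue} reached all $p>1$ for $\ell^q$-balls with $q<\infty$ fixed, and Bourgain \cite{bou2} did so for the cube. These results are surveyed in \cite{dgm}. Our aim is a simple proof of the following common generalization of the theorems for the ball and the cube, due to Sommer \cite[Theorem~1]{som}.

\begin{theo}\label{theo:main}
Let $B=B_1\times\dots\times B_\ell\subset\R^n$, where each $B_k\subset\R^{n_k}$ is a Euclidean ball centered at the origin, and $\ell,n_1,\dots,n_\ell\ge1$ are arbitrary. For $1<p\le\infty$ and $f\in L^p(\R^n)$,
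\[
 \|M_Bf\|_p\le C_p\|f\|_p,
\]
with a constant that depends on $p$ alone.
\end{theo}

Sommer separates the factors by dimension. For the small ones he adapts Bourgain's argument, which involves Pisier's theorem on holomorphic semigroups, a Fourier localization and a random decoupling. For the large ones he proves a maximal theorem for products of spheres, which we neither use nor reprove. Both halves rest on the methods of Carbery and M\"uller.

Two recent preprints contain Theorem~\ref{theo:main} as a special case. Mirek, Niksi\'nski, Szarek and Wr\'obel \cite{mnsw} extend Bourgain's scheme to unconditional bodies. Wang \cite{wan} treats all convex bodies with barycenter at the origin, combining Littlewood--Paley theory with an integration by parts formula for smoothed log-concave measures. Both results are far more general than Theorem~\ref{theo:main}, and their proofs are long. Closest to our purpose is the note of Mirek, Szarek and Wr\'obel \cite{msw}, which gives an elementary proof for the cube. They bound differences of averages by fractional integration and complex interpolation, and then invoke the dyadic maximal theorem and an almost-orthogonality principle of Carbery's type.

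The proof below treats all factors alike. It needs no Bessel functions, Riesz transforms or fractional derivatives, and it uses neither Littlewood--Paley theory in $L^p$ nor Carbery's principle. There are three steps.

In Section~\ref{sec:grad} we show that $\|\nabla A_1f\|_q\le C_q\|f\|_q$ for $2\le q<\infty$. This is the central estimate of \cite[Lemma~3]{bou2} and \cite[Lemma~2.3]{som}, where it is obtained after smoothing, with a loss that depends on the smoothing scale and, in \cite{som}, on $\max n_k$. We derive a stronger inequality for one ball from uniform convexity and tensorize it, as in the proofs of hypercontractivity by Bonami and Beckner \cite{bon,bec}. Our comparison of the sphere with the ball has a one-dimensional Fourier counterpart in \cite[Lemma~2.1]{msw}.

In Section~\ref{sec:local} we deduce the maximal inequality for radii in one dyadic interval. That a gain of one derivative can be exploited by complex interpolation is M\"uller's idea \cite{mue}. We carry it out by making the radius complex, as Stein \cite{top} does with the time of a semigroup.

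In Section~\ref{sec:global} we pass to all radii by positivity. We telescope running maxima, a device borrowed from Davis's martingale decomposition \cite{dav}, and balance an $L^p$-bound against an $L^2$-bound on characteristic functions, in the manner of \cite{bou0}. The $L^2$-bound is a variant of the one in \cite{bou1}.

\medskip
We now fix notation. Constants depend only on their subscripts. Since $\|M_B\|_{p\to p}$ does not change when an invertible linear map is applied to $B$, we assume that \emph{$B_k$ has radius $\sqrt{n_k}$}. Let $X$ be uniformly distributed in $B$, and let $G$ be a standard Gaussian vector in $\R^n$. Then $A_tf(x)=\E f(x+tX)$, and we put $A:=A_1$. The Fourier transform is normalized so that $\partial_j$ has multiplier $i\xi_j$. Thus $A_t$ has multiplier $m(t\xi)$, where $m(\xi):=\E e^{i\scp X\xi}$. We quote the following two theorems of Stein.

\begin{itemize}
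\item[(I)] \emph{Interpolation} \cite{int}. Let $V_w$, $0\le\im w\le s$, be contractions of $L^2(\R^n)$ such that, for all $f,g\in L^2$, the function $w\mapsto\scp{V_wf}g$ is continuous on this strip and holomorphic inside. Let $1\le r\le2$, $0<\theta<1$ and $\frac1p=\frac{1-\theta}r+\frac\theta2$. If $\|V_t\|_{r\to r}\le a$ for all real $t$, then $\|V_w\|_{p\to p}\le a^{1-\theta}$ for $\im w=\theta s$.
\item[(H)] \emph{The heat maximal theorem} \cite[Chapter~III]{top}. For $1<p\le\infty$, the function $f^*:=\sup_{s\ge0}e^{s\Delta}|f|$ satisfies $\|f^*\|_p\le C_p\|f\|_p$.
\end{itemize}

\section{A gradient bound independent of the factors}\label{sec:grad}

In this section functions take values in $\R^d$, and $|\nabla u|^2:=\sum_j|\partial_ju|^2$. Allowing every $d$ is what lets the following inequality pass to products.

\begin{prop}\label{prop:grad}
Let $2\le q<\infty$ and $\delta:=32^{-q}/5$. For every $d\ge1$ and every Schwartz function $f\colon\R^n\to\R^d$,
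\begin{equation}\label{eq:grad}
 \int_{\R^n}\big(|Af|^2+\delta|\nabla Af|^2\big)^{q/2}\dd x\le\int_{\R^n}|f|^q\dd x.
\end{equation}
\end{prop}

Averaging decreases $\int|f|^q$, and we show that the decrease is large enough to absorb the gradient term. Both are measured by
\[
 \rho(a,b):=|a-b|^2(|a|+|b|)^{q-2}.
\]
We first record three standard properties of this quantity.

\begin{lemma}
For $a,b,c\in\R^d$ and $0\le\delta\le1$,
\begin{align}
 \rho(a,c)&\le2^q\big(\rho(a,b)+\rho(b,c)\big),\label{eq:tri}\\
 4^{-q}\rho(a,b)&\le|a|^q-|b|^q-q|b|^{q-2}\scp b{a-b},\label{eq:conv}\\
 \big(|b|^2+\delta|a-b|^2\big)^{q/2}&\le|b|^q+2^q\delta\rho(a,b).\label{eq:smooth}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{eq:tri} we may assume by symmetry that $|b-c|\le|a-b|$. Then $|a-c|\le2|a-b|$ and $|a|+|c|\le2(|a|+|b|)$, so $\rho(a,c)\le2^q\rho(a,b)$.

The Hessian of $v\mapsto|v|^q$ is at least $q|v|^{q-2}\Id$. By Taylor's formula, the right side of \eqref{eq:conv} is therefore at least
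\[
 q|a-b|^2\int_0^1(1-s)\,|sa+(1-s)b|^{q-2}\dd s.
\]
On one of the intervals $[0,\frac14]$ and $[\frac34,1]$ we have $|sa+(1-s)b|\ge\frac14(|a|+|b|)$, and the integral of $1-s$ over either is at least $\frac1{32}$. This gives \eqref{eq:conv}.

Finally, \eqref{eq:smooth} follows from the mean value theorem for $s\mapsto s^{q/2}$, since $|b|^2+|a-b|^2\le2(|a|+|b|)^2$ and $\frac q2\,2^{q/2-1}\le2^q$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:grad}]
\emph{One ball.} Let $B$ be the ball of radius $\sqrt n$ in $\R^n$. Write $X=RY$, where $Y$ is uniform on $\partial B$ and $R$ is independent of $Y$, with density $ns^{n-1}$ on $[0,1]$. (If $n=1$, then $Y$ is a random sign.) Put
\[
 u:=Af,\qquad\Phi(y):=\int_{\R^n}\rho\big(f(x+y),u(x)\big)\dd x.
\]
Apply \eqref{eq:conv} with $a=f(x+X)$ and $b=u(x)$. The linear term has expectation zero, so integration in $x$ gives
\begin{equation}\label{eq:gain}
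 \E\Phi(X)\le4^q\big(\|f\|_q^q-\|u\|_q^q\big).
\end{equation}

The outer normal at $Y$ is $Y/\sqrt n$, and $|\partial B|/|B|=\sqrt n$. Hence the divergence theorem and $\E Y=0$ yield
\[
 \partial_ju(x)=\E\big[Y_j\big(f(x+Y)-u(x)\big)\big].
\]
The random variables $Y_j$ are orthonormal, so $|\nabla u(x)|^2\le\E|f(x+Y)-u(x)|^2$ by Bessel's inequality. Jensen's inequality and \eqref{eq:smooth} now give
\begin{equation}\label{eq:cost}
 \int_{\R^n}\big(|u|^2+\delta|\nabla u|^2\big)^{q/2}\dd x\le\|u\|_q^q+2^q\delta\,\E\Phi(Y).
\end{equation}

It remains to compare $\E\Phi(Y)$ with $\E\Phi(X)$. For $y,z\in\R^n$, apply \eqref{eq:tri} twice along the chain
\[
 f(x+2z-y),\quad u(x+z-y),\quad f(x+z),\quad u(x)
\]
and integrate in $x$. By translation invariance,
\[
 \Phi(2z-y)\le4^q\big(2\Phi(z)+\Phi(y)\big).
\]
Take $y=X$ and $z=Z:=\frac{1+R}2Y$, so that $2Z-X=Y$. The density of $\frac{1+R}2$ is supported in $[\frac12,1]$, where it equals $2n(2s-1)^{n-1}\le2ns^{n-1}$. Thus $\E\Phi(Z)\le2\,\E\Phi(X)$, and
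\begin{equation}\label{eq:compare}
 \E\Phi(Y)\le5\cdot4^q\,\E\Phi(X).
\end{equation}
Since $2^q\delta\cdot5\cdot4^q\cdot4^q=1$, the estimates \eqref{eq:gain}--\eqref{eq:compare} prove \eqref{eq:grad} for one ball.

\emph{Products.} Suppose that \eqref{eq:grad} holds, for all $d$, for $B'$ and for $B''$. Let $B=B'\times B''$, so that $A=A'A''$ and $\nabla=(\nabla',\nabla'')$ in the two groups of variables. The function $F:=(A''f,\sqrt\delta\,\nabla''A''f)$ satisfies
\[
 |A'F|^2=|Af|^2+\delta|\nabla''Af|^2,\qquad|\nabla'A'F|\ge|\nabla'Af|.
\]
Using \eqref{eq:grad} in each group of variables in turn, we get
\[
 \int\big(|Af|^2+\delta|\nabla Af|^2\big)^{q/2}
 \le\int\big(|A'F|^2+\delta|\nabla'A'F|^2\big)^{q/2}
 \le\int|F|^q\le\int|f|^q.
\]
Induction on $\ell$ completes the proof.
\end{proof}

\section{M\"uller's interpolation with complex radii}\label{sec:local}

From now on functions are scalar. For $k\in\Z$ put
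\[
 M_kf:=\sup_{2^k\le t\le2^{k+1}}|A_tf|,\qquad P_k:=e^{4^k\Delta},\qquad Q_k:=P_k-P_{k+1}.
\]
The multiplier $\psi_k$ of $Q_k$ satisfies
\begin{equation}\label{eq:psi}
 0\le\psi_k(\xi)\le\min\big\{e^{-4^k|\xi|^2},\,3\cdot4^k|\xi|^2\big\},\qquad\sum_{k\in\Z}\psi_k(\xi)=1\quad(\xi\ne0).
\end{equation}
Let $Q_k^{1/2}$ be the operator with multiplier $\psi_k^{1/2}$. This section proves the following two bounds.

\begin{prop}\label{prop:local}
For $1<p\le2$, $f\in L^p\cap L^2$, and integers $k$ and $j\ge1$,
\begin{align}
 \|M_kf\|_p&\le C_p\|f\|_p,\label{eq:localp}\\
 \|M_kQ_{k-j}f\|_2&\le C2^{-j/4}\|Q_{k-j}^{1/2}f\|_2.\label{eq:local2}
\end{align}
\end{prop}

Apart from symmetry, the next lemma contains all that we shall use about the shape of $B$.

\begin{lemma}
For $1<r\le2$, $t>0$, $k\in\Z$ and $\xi\in\R^n$,
\begin{gather}
 \|A_t(\Id-P_k)\|_{r\to r}\le C_r2^k/t,\qquad|\xi|\,|m(\xi)|\le C,\label{eq:decay}\\
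 \E e^{\scp X\xi}\le e^{|\xi|^2/2},\qquad\E\scp X\xi^2\le|\xi|^2.\label{eq:gauss}
\end{gather}
\end{lemma}

\begin{proof}
Let $q$ be the conjugate exponent of $r$, let $f$ be a real Schwartz function, and put $u:=A_tf$. Proposition~\ref{prop:grad} and scaling give $\|\nabla u\|_q\le C_qt^{-1}\|f\|_q$. We have $P_ku(x)=\E u(x+sG)$ with $s=2^{k+1/2}$, and $\|u(\cdot+y)-u\|_q\le\|\scp y{\nabla u}\|_q$ for every $y$. Hence
\[
 \|P_ku-u\|_q^q\le s^q\,\E\|\scp G{\nabla u}\|_q^q=s^q\,\E|G_1|^q\,\|\nabla u\|_q^q.
\]
As $A_t(\Id-P_k)$ is self-adjoint, the first bound in \eqref{eq:decay} follows by duality. The second follows from Proposition~\ref{prop:grad} with $q=2$ and Plancherel's theorem.

The components of $X$ in the different factors are independent and centered, so it suffices to prove \eqref{eq:gauss} for one ball. There $X=RY$ with $R\le1$. On the other hand, $G$ has the law of $R'Y$, where $R'$ is independent of $Y$ and distributed as $|G|/\sqrt n$. By Jensen's inequality, every even moment of $R'$ is at least $1$. Thus the even moments of $\scp X\xi$ are at most those of $\scp G\xi$, and the odd moments vanish. This implies \eqref{eq:gauss}.
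\end{proof}

By \eqref{eq:gauss}, Gaussian smoothing at scale $s$ allows the radius to move a distance $s$ off the real axis. Cauchy's formula then controls the supremum.

\begin{lemma}\label{lem:complex}
Let $1<p\le2$ and $\theta:=\frac12(1-\frac1p)$, and define $r\in(1,2]$ by $\frac1p=\frac{1-\theta}r+\frac\theta2$. Let $0<s\le1\le K$, and let $T$ be an operator with multiplier $\tau$ such that
\[
 |\tau(\xi)|\le e^{-s^2|\xi|^2/2},\qquad\min\{t,1\}\,\|A_tT\|_{r\to r}\le Ks\quad(t>0).
\]
Then $\|M_0Tf\|_p\le C_pKs^\theta\|f\|_p$ for $f\in L^p\cap L^2$.
\end{lemma}

\begin{proof}
For $|\im w|\le s$, let $V_w$ be the operator with multiplier
\[
 \frac w{w+2i}\,m(w\xi)\,\tau(\xi).
\]
This is holomorphic in $w$. By \eqref{eq:gauss} and $|w|\le|w+2i|$, its modulus is at most
\begin{equation}\label{eq:strip}
 e^{((\im w)^2-s^2)|\xi|^2/2}\le1.
\end{equation}
Since $m$ is even, the hypothesis gives $\|V_t\|_{r\to r}\le Ks$ for all real $t$. Let $\Gamma$ be the oriented boundary of the strip $|\im w|<\theta s$. Applying (I) to $V_w$ and to $V_{-w}$, we obtain
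\[
 \|V_w\|_{p\to p}\le(Ks)^{1-\theta}\qquad(w\in\Gamma).
\]
Fix $x$. By \eqref{eq:strip} and Fourier inversion, $w\mapsto V_wf(x)$ is bounded and holomorphic for $|\im w|<s/2$. As $\theta\le\frac14$, Cauchy's formula gives, for $1\le t\le2$,
\[
 \frac t{(t+2i)^2}\,A_tTf(x)=\frac1{2\pi i}\int_\Gamma\frac{V_wf(x)}{w+2i}\,\frac{\dd w}{w-t}.
\]
The norm of $(w-t)^{-1}$ in $L^{p/(p-1)}(\Gamma)$ is $C_ps^{-1/p}$. Hence, by H\"older's inequality,
\[
 \big(M_0Tf(x)\big)^p\le\frac{C_p}s\int_\Gamma\frac{|V_wf(x)|^p}{|w+2i|^p}\,|\mathrm dw|.
\]
Integrate in $x$ and use $\int_\Gamma|w+2i|^{-p}|\mathrm dw|\le C_p$. This gives $\|M_0Tf\|_p\le C_ps^{-1/p}(Ks)^{1-\theta}\|f\|_p$, and $1-\theta-\frac1p=\theta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
By scaling we may take $k=0$. Lemma~\ref{lem:complex} applies to $T=P_0$ with $s=K=1$. By \eqref{eq:psi} and the first bound in \eqref{eq:decay}, it also applies to
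\[
 T=Q_{-j}=(\Id-P_{1-j})-(\Id-P_{-j})
\]
with $s=2^{-j}$ and $K=C_p$. The series $f=P_0f+\sum_{j\ge1}Q_{-j}f$ converges in $L^2$, hence pointwise after $A_t$ is applied. Therefore
\[
 \|M_0f\|_p\le C_p\sum_{j\ge0}2^{-j\theta}\|f\|_p,
\]
which is \eqref{eq:localp}.

For $p=2$ we have $r=2$ and $\theta=\frac14$. By \eqref{eq:psi} and the second bound in \eqref{eq:decay}, the lemma applies to $T=Q_{-j}^{1/2}$ with $s=2^{-j}$ and $K=C$. Its conclusion for the function $Q_{-j}^{1/2}f$ is \eqref{eq:local2}.
\end{proof}

\section{Running maxima of the heat semigroup}\label{sec:global}

It remains to combine the dyadic intervals. For a radius near $2^k$, frequencies outside the range from $2^{-k-J}$ to $2^{-k+J}$ contribute a heat average and an error that is exponentially small in $L^2$. Positivity lets us handle the frequencies inside this range at the cost of a factor $J$.

\begin{lemma}\label{lem:split}
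Let $1<p\le2$, let $J\ge1$ be an integer, and let $f=\chi_\Omega$ with $|\Omega|<\infty$. Then $M_Bf\le g+h$, where
\[
 \|g\|_p\le C_pJ\|f\|_p,\qquad\|h\|_2\le C2^{-J/4}\|f\|_2.
\]
\end{lemma}

\begin{proof}
Put
\[
 f_k:=\sup_{j\ge k}P_jf,\qquad d_k:=f_{k-J}-f_{k+J},\qquad v_k:=P_{k+J}f^*.
\]
The sequence $(f_k)$ is nonincreasing and lies between $0$ and $f^*$. Each increment $f_j-f_{j+1}$ occurs in exactly $2J$ of the $d_k$, so
\begin{equation}\label{eq:davis}
 d_k\ge0,\qquad\sum_{k\in\Z}d_k\le2Jf^*.
\end{equation}
For $j\ge k$ we have $P_jf=P_ke^{(4^j-4^k)\Delta}f\le P_kf^*$. Thus $f_k\le P_kf^*$, and consequently
\[
 P_{k-J}f\le f_{k-J}=d_k+f_{k+J}\le d_k+v_k.
\]
Since $A_t$ is positive, it follows that
\[
 A_tf\le A_td_k+v_k+A_t(f-P_{k-J}f)+(A_tv_k-v_k).
\]
We use this for $2^k\le t\le2^{k+1}$ and note that $v_k\le(f^*)^*$. The result is $M_Bf\le g+h_1+h_2$, with
\begin{gather*}
 g:=\sup_kM_kd_k+(f^*)^*,\\
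 h_1:=\sup_kM_k(f-P_{k-J}f),\qquad h_2:=\sup_k\sup_{0<t\le2^{k+1}}|A_tv_k-v_k|.
\end{gather*}

By \eqref{eq:localp} and \eqref{eq:davis},
\[
 \Big\|\sup_kM_kd_k\Big\|_p^p\le C_p\sum_k\|d_k\|_p^p\le C_p\Big\|\sum_kd_k\Big\|_p^p\le C_pJ^p\|f^*\|_p^p,
\]
and (H) gives the bound for $g$.

Next, $f-P_{k-J}f=\sum_{j>J}Q_{k-j}f$ in $L^2$, and $\sum_k\|Q_k^{1/2}f\|_2^2=\|f\|_2^2$ by \eqref{eq:psi}. Hence \eqref{eq:local2} gives
\[
 \|h_1\|_2\le\sum_{j>J}\Big(\sum_k\|M_kQ_{k-j}f\|_2^2\Big)^{1/2}\le C2^{-J/4}\|f\|_2.
\]

Finally, $\partial_tA_tv_k=\E\scp X{\nabla v_k(\cdot+tX)}$ has $L^2$-norm at most $\|\nabla v_k\|_2$, by \eqref{eq:gauss}. Integrating over $0<t<2^{k+1}$, we get
\[
 \|h_2\|_2^2\le\sum_k4^{k+1}\|\nabla v_k\|_2^2=4^{1-J}\sum_k4^k\|\nabla P_kf^*\|_2^2\le C4^{-J}\|f\|_2^2.
\]
The last step uses Plancherel's theorem, the bound $\sum_k4^k|\xi|^2e^{-2\cdot4^k|\xi|^2}\le C$, and (H). Now take $h:=h_1+h_2$.
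\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Let $|\Omega|<\infty$, $0<\lambda<1$ and $J:=\lceil2\log_2(1/\lambda)\rceil$. For $1<p\le2$, Lemma~\ref{lem:split} and Chebyshev's inequality give
\[
 |\{M_B\chi_\Omega>\lambda\}|\le C_p\big(J^p\lambda^{-p}+2^{-J/2}\lambda^{-2}\big)|\Omega|\le C_p\lambda^{-p}\log^p(2/\lambda)\,|\Omega|.
\]
For $\lambda\ge1$ the set on the left is empty. As $p$ can be taken arbitrarily close to $1$, we conclude that
\begin{equation}\label{eq:weak}
 |\{M_B\chi_\Omega>\lambda\}|\le C_r\lambda^{-r}|\Omega|\qquad\text{for all }r>1\text{ and }\lambda>0.
\end{equation}

The usual Marcinkiewicz argument finishes the proof. The case $p=\infty$ is trivial, so let $1<p<\infty$, $r:=\frac{1+p}2$ and $0\le f\in L^p$. For $\lambda>0$ put $\Omega_j:=\{f>2^j\lambda\}$. Then $f\le\lambda+\lambda\sum_{j\ge0}2^j\chi_{\Omega_j}$. Hence, wherever $M_Bf>3\lambda$, there is $j\ge0$ with $M_B\chi_{\Omega_j}>2^{-j}(j+1)^{-2}$. By \eqref{eq:weak},
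\[
 |\{M_Bf>3\lambda\}|\le C_r\sum_{j\ge0}2^{jr}(j+1)^{2r}\,|\{f>2^j\lambda\}|.
\]
Integration against $p\lambda^{p-1}\dd\lambda$ yields
\[
 \|M_Bf\|_p^p\le3^pC_r\sum_{j\ge0}2^{j(r-p)}(j+1)^{2r}\,\|f\|_p^p,
\]
and the series converges because $r<p$.
\end{proof}

\end{document}
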